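\documentclass[onecolumn,prd]{revtex4-1}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\adj}{\mathrm{adj}\,}
\newcommand{\pur}{\mathcal{P}}

\begin{document}

\title{Complete linear polarisation of hard photons from nonlinear Compton scattering in plane-wave backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the highest linear polarisation that a photon can acquire in single nonlinear Compton scattering in any plane-wave background. The limit is an elementary function of the photon's lightfront momentum fraction and the electron's degree of polarisation, and we give waveforms that reach it at every intensity. For unpolarised electrons it rules out a purity above $90\%$ once the photon takes more than half of the momentum. We then construct finite pulses in which one on-axis spin-flip amplitude vanishes identically above a threshold. An electron with full transverse polarisation emits on-axis photons of exactly $100\%$ purity at all energies from this threshold to the end of the spectrum. If the electron is partially polarised, the photons have at least its degree of polarisation. For the corresponding periodic wave we obtain the yield and the leading effect of a finite aperture in closed form.
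\end{abstract}
\maketitle

\section{Introduction}

An electron crossing an intense laser pulse can convert several laser photons into one hard photon. This process, nonlinear Compton scattering (NLC), has been calculated with spin and polarisation resolved in monochromatic waves~\cite{ivanov}, in pulses~\cite{wistisen,dinu} and in locally constant fields~\cite{seiptking}. It is a candidate source of the polarised GeV photons needed to measure vacuum birefringence~\cite{elkina,bragin}, and the polarisation of its photons has recently been measured at MeV energies~\cite{xie}.

The quality of such a source is given by its purity $\pur$, the fraction of photons in the wanted state, or by its degree of polarisation $2\pur-1$. King and Tang~\cite{kingtang} showed that unpolarised electrons yield GeV photons with $\pur>90\%$ after energy and angular cuts. Linear purities of about $96\%$ for a realistic bunch, and $98\%$ for one electron and a narrow aperture, were found in~\cite{tangkinghu}, and elliptically-polarised pulses were treated in~\cite{xin}. Recoil degrades these figures for harder photons. A recent design for $7\,$GeV photons from $10\,$GeV electrons reaches a linear purity of $77\%$~\cite{quin}, in agreement with the known value at the edge of the linear Compton spectrum~\cite{goldman}.

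Electron spin can offset this loss. Simulations with fully polarised electrons gave a linear degree of about $95\%$ at the end of the spectrum and $82\%$ at half the electron energy~\cite{li}. The linear Compton cross section~\cite{lipps} even allows complete linear polarisation at special kinematic points, which we recall below, but only within the first harmonic. Each of these results concerns a chosen field. To our knowledge, the optimum over all fields has not been determined, and no pulse is known that removes the recoil depolarisation throughout the nonlinear part of the spectrum.

Here we solve both problems for plane waves, at first order in the fine-structure constant $\alpha$ and exactly in the background. The optimum is Eq.~(\ref{eq:limit}) and the pulses are Eq.~(\ref{eq:pulse}). The construction uses three existing ideas. Asymmetric two-colour fields have been proposed for polarising leptons~\cite{seipt19,chen19}. The detector time is a known tool for analysing Thomson spectra~\cite{kharin}, and is closely related to the compensation of line broadening by chirping~\cite{terzic}. Signals with one-sided spectra and no zeros in a half-plane are familiar from modulation theory~\cite{voelcker}.

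Sec.~\ref{sec:amp} sets out the amplitude and Sec.~\ref{sec:limit} derives the upper limit. In Sec.~\ref{sec:pure} we construct the completely polarising backgrounds and show that the limit is reached. Sec.~\ref{sec:example} evaluates the formulas for multi-GeV electrons, and Sec.~\ref{sec:end} concludes. The spinor algebra and the finite-aperture calculation are in the appendices.

\section{Scattering in a pulsed background}\label{sec:amp}

The background has wavevector $\varkappa=\omega_0(1,0,0,-1)$ and phase $\phi=\varkappa\cdot x$. An electron of mass $m$ and initial momentum $p$ has transverse kinetic momentum $\bm p^\perp-m\bm b(\phi)$, where $\bm b$ is the dimensionless potential. The intensity parameter is $\xi=\max|\bm b|$. By a pulse we mean a Lipschitz function $\bm b$ with $\bm b$ and $\bm b'$ integrable. For a photon of momentum $k$ we use the variables of~\cite{kingtang},
\[
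\eta=\frac{\varkappa\cdot p}{m^2},\qquad s=\frac{\varkappa\cdot k}{\varkappa\cdot p},\qquad t=1-s,\qquad \bm r=\frac{\bm k^\perp}{sm}-\frac{\bm p^\perp}{m},
\]
with $0<s<1$, and write $\nu=s/(2\eta t)$. We call $\bm r=0$ the axis. The polarisation basis is $\epsilon_j=\varepsilon_j-\varkappa\,(k\cdot\varepsilon_j)/(k\cdot\varkappa)$, where $\varepsilon_{1,2}$ are the transverse unit vectors. The electron's spin density matrix is $\rho=(1+\bm\zeta\cdot\bm\sigma)/2$, with degree of polarisation $\zeta=|\bm\zeta|$. Its final spin is summed over.

The field enters through three integrals,
\begin{equation}
I=-\int\ud\phi\,\frac{2\bm r\cdot\bm b+\bm b^2}{1+\bm r^2}\,e^{i\Phi},\qquad
\bm F=\bm r I+\int\ud\phi\;\bm b\,e^{i\Phi},\qquad
\Phi=\nu\int_0^\phi\ud\varphi\,\big[1+(\bm r+\bm b)^2\big].
\label{eq:IF}
\end{equation}
Here $I$ is $\int\ud\phi\,e^{i\Phi}$, regularised in the standard way by $\int\ud\phi\,\Phi'e^{i\Phi}=0$~\cite{boca}. The probability of emission into $\epsilon_j$ is (Appendix~\ref{app:vertex})
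\begin{equation}
\frac{\ud^3\mathsf P_j}{\ud s\,\ud^2r}=\frac{\alpha}{(2\pi\eta)^2}\frac{s}{4t^2}\,N_j,\qquad N_j=\Tr(M_j\rho M_j^\dagger),
\label{eq:prob}
\end{equation}
with the spin matrices
\begin{equation}
M_1=(1+t)F_1+is(I\sigma_2-F_2\sigma_3),\qquad
M_2=(1+t)F_2+is(F_1\sigma_3-I\sigma_1).
\label{eq:M}
\end{equation}
This is the known amplitude in a compact form. For $\zeta=0$ it gives $N_j/4t=|F_j|^2+s^2(|\bm F|^2+|I|^2)/4t$, which is the spectrum of~\cite{kingtang}. For an electron in the state $\sigma_2=\pm1$,
\begin{equation}
N_1=|(1+t)F_1\pm isI|^2+s^2|F_2|^2,\qquad
N_2=(1+t)^2|F_2|^2+s^2|F_1\mp iI|^2 .
\label{eq:N12}
\end{equation}

In the helicity basis, $M_\pm=(M_1\mp iM_2)/\sqrt2$ and $F_\pm=(F_1\mp iF_2)/\sqrt2$, we have
\begin{equation}
M_+=2\begin{pmatrix}F_+&0\\-sI/\sqrt2&tF_+\end{pmatrix},\qquad
M_-=2\begin{pmatrix}tF_-&sI/\sqrt2\\0&F_-\end{pmatrix}.
\label{eq:hel}
\end{equation}
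With $N_\pm=\Tr(M_\pm\rho M_\pm^\dagger)$ and $N_{+-}=\Tr(M_+\rho M_-^\dagger)$, the degrees of linear and circular polarisation are
\[
L=\frac{2|N_{+-}|}{N_++N_-},\qquad C=\frac{N_+-N_-}{N_++N_-}.
\]
The purity in the best linear basis is $\pur=(1+L)/2$.

\section{Upper limit on the photon polarisation}\label{sec:limit}

We show that for every plane wave, every emission angle and every direction of $\bm\zeta$,
\begin{equation}
L\le h(s,\zeta)\sqrt{1-C^2},\qquad
h(s,\zeta)=\frac{\bar\zeta^2t+\sqrt{\zeta^2+\bar\zeta^2t^2}}{1+\bar\zeta^2t^2},\qquad \bar\zeta=\sqrt{1-\zeta^2}.
\label{eq:limit}
\end{equation}
In Sec.~\ref{sec:sharp} we find that $L=h$ is attained for all $s$ and $\zeta$.

\subsection{Arbitrary background and electron spin}

The number $h$ is the larger root of
\begin{equation}
1-h^2=\bar\zeta^2(1-th)^2,
\label{eq:root}
\end{equation}
and Eq.~(\ref{eq:limit}) is equivalent to $|N_{+-}|\le h\sqrt{N_+N_-}$. For $\zeta=1$ we have $h=1$, and this is the Cauchy--Schwarz inequality. For $\zeta<1$, $\Tr(A\rho B^\dagger)$ is a positive-definite inner product on $2\times2$ matrices $A,B$. By Eq.~(\ref{eq:hel}), whatever the field, $M_+$ lies in the span of $E_1,E_2$ and $M_-$ in the span of $E_3,E_4$, where
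\[
E_1=\begin{pmatrix}1&0\\0&t\end{pmatrix},\quad
E_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
E_3=\begin{pmatrix}t&0\\0&1\end{pmatrix},\quad
E_4=\begin{pmatrix}0&-1\\0&0\end{pmatrix}.
\]
The task is therefore to bound the angle between two fixed subspaces.

Conjugation by a diagonal unitary matrix preserves both subspaces, so we may take the off-diagonal entry $c$ of $\rho$ to be real. Call the diagonal entries $u$ and $d$, with $u+d=1$, and set $Q=ud\le1/4$ and $D=Q-c^2=\bar\zeta^2/4$. The Gram matrix of $E_1,\dots,E_4$ is $H(1)$, where
\[
H(y)=\begin{pmatrix}yG_+&X\\X^T&yG_-\end{pmatrix},\quad
G_+=\begin{pmatrix}u+t^2d&tc\\tc&u\end{pmatrix},\quad
G_-=\begin{pmatrix}t^2u+d&-tc\\-tc&d\end{pmatrix},\quad
X=\begin{pmatrix}t&-c\\c&0\end{pmatrix}.
\]
If $H(y)$ is positive semi-definite, then $|N_{+-}|\le y\sqrt{N_+N_-}$. The coefficients of $y^4$, $-y^2$ and $1$ in $\det H$ are, respectively,
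\begin{align*}
\det G_+\det G_-&=(u^2+t^2D)(d^2+t^2D)=(Q-t^2D)^2+t^2D,\\
\Tr\big[(\adj G_+)X(\adj G_-)X^T\big]&=t^2D+2c^2(Q-t^2D),\\
(\det X)^2&=c^4 .
\end{align*}
Inserting $c^2=Q-D$, we obtain
\begin{equation}
\det H(y)=Y^2-Z^2,\qquad Y=D(1-t^2y^2)-Q(1-y^2),\qquad Z=ty\sqrt{D(1-y^2)}.
\end{equation}
Since $Q\le1/4$,
\[
4(Y-Z)\ge\bar\zeta^2-\Big(\sqrt{1-y^2}+\bar\zeta ty\Big)^2 .
\]
The right-hand side is positive when $\sqrt{1-y^2}<\bar\zeta(1-ty)$, and by Eq.~(\ref{eq:root}) this holds for $h<y\le1$. Thus $Y>Z\ge0$ and $\det H(y)>0$ on that interval. The matrix $H(1)$ is positive definite, because the $E_i$ are linearly independent for $t<1$. No eigenvalue can then cross zero as $y$ decreases to $h$. Hence $H(h)$ is positive semi-definite, which proves Eq.~(\ref{eq:limit}).

Raising $t$ or $\zeta$ lowers $\bar\zeta(1-ty)$, so $h$ is non-decreasing in both. For any selection of angles and of energies with $s\ge s_0$, it follows that
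\[
\Big|\int N_{+-}\Big|\le h(s_0,\zeta)\int\sqrt{N_+N_-}\le h(s_0,\zeta)\Big(\int N_+\int N_-\Big)^{1/2}.
\]
The limit therefore also holds for a photon beam after arbitrary cuts, with $s$ replaced by $s_0$.

\subsection{Unpolarised electrons and monochromatic backgrounds}

For unpolarised electrons $h=2t/(1+t^2)$, so that
\begin{equation}
\pur\le1-\frac{s^2}{2(1+t^2)} .
\label{eq:unpol}
\end{equation}
The value at the linear Compton edge~\cite{goldman} is thus the optimum over all intensities, pulse shapes and cuts. In the setting of~\cite{kingtang,tangkinghu,xin,quin}, a linear purity of $99\%$ is impossible for $s>0.183$, and $90\%$ is impossible for $s>1/2$. To do better, the electrons must be polarised.

For $\zeta=1$, linear Compton scattering gives $L=1$ at special points. One is the axis, where $I=0$: by Eq.~(\ref{eq:hel}), it suffices to take $\zeta_3=1$ and a laser ellipticity such that $|F_+|=t|F_-|$. Another is $\bm r=(0,1)$ in a circularly-polarised wave, where $F_2=0$ and $F_1=\pm iI$. These photons have $s=2\eta/(1+2\eta)$ and $s=\eta/(1+\eta)$ respectively, and are soft for optical lasers and present electron energies.

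On the axis, a monochromatic wave makes poor use of a partial electron polarisation at any intensity. Since $\bm b(\phi+\pi)=-\bm b(\phi)$, even harmonics have $\bm F=0$ and hence $L=0$, while odd harmonics have $I=0$. In the latter case $L\le t/\sqrt{(u+t^2d)(t^2u+d)}$. The product under the root is $t^2+Q(1-t^2)^2$ and $Q\ge D$, so
\begin{equation}
L\le\frac{2t}{\sqrt{4t^2+\bar\zeta^2(1-t^2)^2}} .
\label{eq:mono}
\end{equation}
For $\zeta<1$ this vanishes as $s\to1$, whereas $h\to\zeta$. We need a field in which $\bm F$ and $I$ interfere.

\section{Completely polarised photons}\label{sec:pure}

From here on $\bm b=(b,0)$ and $\bm\zeta=(0,\zeta,0)$. On the axis $F_2=0$. By Eq.~(\ref{eq:N12}), an electron with $\sigma_2=+1$ can then emit into the unwanted state $\epsilon_2$ only through the spin-flip amplitude $F_1-iI$.

Introduce the detector time $\tau$ and a function $U$ of unit modulus,
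\begin{equation}
\ud\tau=(1+b^2)\,\ud\phi,\qquad U(\tau)=\frac{1+ib}{1-ib},\qquad
\widehat U(\nu)=\int\ud\tau\,(U-1)\,e^{-i\nu\tau}.
\end{equation}
A bounded function $b(\tau)$ defines a plane wave, because $\phi=\int\ud\tau/(1+b^2)$ is then an increasing bijection. On the axis $\Phi=\nu\tau$. Since $U-1=2(ib-b^2)/(1+b^2)$, Eq.~(\ref{eq:IF}) becomes
\begin{equation}
F_1-iI=\frac{\widehat U(-\nu)}{2i},\qquad F_1+iI=-\frac{\widehat U(\nu)^*}{2i}.
\label{eq:key}
\end{equation}
The flip amplitudes of the two spin states are the negative- and positive-frequency parts of the same function.

One of them cannot be removed at all energies. Parseval's theorem gives the winding-number formula~\cite{brezis}
\begin{equation}
\int_{-\infty}^\infty\frac{\ud\nu}{2\pi}\,\nu\,|\widehat U(\nu)|^2=-i\int\ud\tau\,(U^*-1)\,U'=\big[2\arctan b\big]_{-\infty}^{\infty}=0,
\end{equation}
so if $\widehat U$ vanishes for all $\nu<0$, there is no field. The unwanted amplitude can, however, be confined to low energies.

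\subsection{Finite pulses}

Choose a carrier frequency $\Omega>0$ and a real integrable envelope $g$, with $|g|\le g(0)=1$, whose spectrum lies in $[-\Delta,\Delta]$ for some $\Delta\le\Omega$. An example is $g=[\sin(\Delta\tau/2)/(\Delta\tau/2)]^2$. For $0<\lambda<1$ define
\begin{equation}
b(\tau)=\frac{\lambda g(\tau)\sin\Omega\tau}{1-\lambda g(\tau)\cos\Omega\tau}.
\label{eq:pulse}
\end{equation}
This is a smooth pulse of finite fluence. Its peak $\xi$ takes every positive value as $\lambda$ runs from $0$ to $1$. With $f=\lambda g\,e^{i\Omega\tau}$,
\[
U=\frac{1-f^*}{1-f},\qquad U-1=(f-f^*)\sum_{l=0}^\infty f^l .
\]
The series for $U-1$ converges in $L^1$ because $|f|\le\lambda<1$. Every power of $f$ has its spectrum in $[0,\infty)$, and the spectrum of $f-f^*$ is bounded below by $-\Omega-\Delta$. Therefore $\widehat U(-\nu)=0$ for $\nu\ge\Omega+\Delta$. By Eq.~(\ref{eq:key}),
\begin{equation}
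F_1=iI\qquad\text{for all}\qquad s\ge s_*=\frac{2\eta(\Omega+\Delta)}{1+2\eta(\Omega+\Delta)} .
\end{equation}
Averaging Eq.~(\ref{eq:N12}) with weights $(1\pm\zeta)/2$ gives
\begin{equation}
N_2=2s^2(1-\zeta)|F_1|^2,\qquad N_1+N_2=4\,[1-st(1-\zeta)]\,|F_1|^2 .
\label{eq:Npure}
\end{equation}
All on-axis photons with $s\ge s_*$ thus have
\begin{equation}
L=1-\frac{s^2(1-\zeta)}{1-st(1-\zeta)}\;\ge\;\zeta ,
\label{eq:main}
\end{equation}
where the inequality follows from $s^2+st=s<1$. For $\zeta=1$ the purity is exactly $100\%$. The result does not depend on the intensity or the envelope, and the same pulse works for every electron energy.

The wanted emission does not vanish along with the unwanted one. Suppose $\widehat U(\nu)$ were also zero for all large $\nu$. Then $U$ would extend to an entire function of exponential type, and the identity $U(\tau)U(\tau^*)^*=1$ would show that it has no zeros. By Hadamard's factorisation theorem it would be an exponential, and $U\to1$ at infinity would force $b=0$. Photons obeying Eq.~(\ref{eq:main}) are therefore emitted with $s$ arbitrarily close to $1$.

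\subsection{Periodic background}

For $g=1$, put $\theta=\Omega\tau$ and $z=e^{i\theta}$. Then $\lambda^2=\xi^2/(1+\xi^2)$ and
\begin{equation}
U=\frac{1-\lambda/z}{1-\lambda z}=-\frac{\lambda}{z}+\sum_{n\ge0}c_nz^n,\qquad c_n=(1-\lambda^2)\lambda^n .
\label{eq:periodic}
\end{equation}
Only the first harmonic has a negative-frequency part, so every harmonic $n\ge2$ obeys Eq.~(\ref{eq:main}). Because $\ud\phi=(1+\mathrm{Re}\,U)\,\ud\tau/2$, the period in $\phi$ is $2\pi$ when $\Omega=1-\lambda^2/2$. On the axis the harmonics lie at $\nu=n\Omega$, that is, at
\begin{equation}
s_n/t_n=n\eta\,(2-\lambda^2).
\end{equation}
For a large number $N_\phi$ of cycles, Eq.~(\ref{eq:key}) gives $|F_1|^2\to N_\phi(\pi c_n/2\Omega)^2\,\delta(\nu/\Omega-n)$ for $n\ge2$. We insert this and Eq.~(\ref{eq:Npure}) in Eq.~(\ref{eq:prob}) and integrate with $\ud s=2\eta t^2\ud\nu$, to find
\begin{equation}
\frac{\ud^2\mathsf P_n}{\ud^2r}\bigg|_{\bm r=0}=\frac{\alpha N_\phi}{4}\,\frac{n\,t_n\,\xi^{2n}}{(1+\xi^2)^{n+2}}\,\big[1-s_nt_n(1-\zeta)\big].
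\label{eq:yield}
\end{equation}

Up to a shift of phase, Eq.~(\ref{eq:periodic}) is the only linearly-polarised periodic wave of zero mean with $F_1=iI$ on the axis for all $n\ge2$. Indeed, this condition says that $zU$ extends analytically into the unit disc. A function that is analytic in the disc, continuous on its closure and of unit modulus on its boundary is a finite Blaschke product, whose degree is its winding number~\cite{garnett}. As $U=e^{2i\arctan b}$ does not wind, the degree is one. After a shift of $\theta$, $U$ is therefore Eq.~(\ref{eq:periodic}) times a constant $e^{i\gamma}$. Zero mean of $b$ requires $\oint\ud\theta\,\mathrm{Im}\,U=0$, so $\sin\gamma=0$. The choice $e^{i\gamma}=-1$ is excluded because $U\ne-1$ for finite $b$.

Off the axis, Appendix~\ref{app:aperture} gives the purity of harmonic $n\ge2$ within an aperture $|\bm r|\le r_0$. For $\zeta=1$,
\begin{align}
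1-\pur_n&=\frac{r_0^2}{16}\big[(1+t_n)^2+s_n^2K_n^2\big]+O(r_0^4),\label{eq:aperture}\\
K_n&=\frac1{n-1}+(1-\lambda^2)\sum_{l\ge1}\frac{l\,\lambda^{2l}}{n+l}+2(1+\xi^2)\,\delta_{n2}.\label{eq:K}
\end{align}
For $n\ge3$ we have $K_n\le3/2$, so the leading term is at most $r_0^2/4$ at any intensity and photon energy. The remainder depends on $n$ and $\xi$, and the appendix also gives a non-asymptotic bound.

In weak fields the waveform is $b=\xi\sin\phi+\tfrac12\xi^2\sin2\phi+O(\xi^3)$. Two colours already suffice for an exact cancellation in the second harmonic. To see this, take $b=\xi_1\sin\phi+\xi_2\sin2\phi$. Since $b$ and $\Phi$ are odd, $I$ is real and $F_1$ is imaginary, so $F_1=iI$ is one real equation. The cycle averages at $n=2$ are $F_1=i\xi_2/2$ and $I=\xi_1^2/4$, up to terms of third order in the amplitudes. For small $\xi_1$, the implicit function theorem then gives an exact solution $\xi_2=\xi_1^2/2+O(\xi_1^3)$ with $I\neq0$. The spin flip caused by absorbing one $2\omega_0$ photon cancels that caused by absorbing two $\omega_0$ photons. At the edge of this harmonic only $\bm r=0$ contributes, and higher harmonics are weaker by a factor $O(\xi_1^2)$. Equation~(\ref{eq:main}) thus holds there, up to $O(\xi_1^2)$, without any collimation.

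\subsection{Reaching the upper limit}\label{sec:sharp}

For $\zeta<1$ the best choice is a partial cancellation. If $F_2=0$ and $iI=xF_1$ with $x\ge0$, Eq.~(\ref{eq:N12}) gives
\[
\frac{N_1-N_2}{N_1+N_2}=\frac{2(t+\zeta sx)}{1+t^2+s^2x^2+2\zeta tsx}.
\]
By Eq.~(\ref{eq:root}), $h$ times the denominator exceeds the numerator by $hs^2(x-x_*)^2$, where $x_*=\zeta(1-th)/(sh)$. The same equation gives $s^2x_*^2=1+t^2-2t/h\le s^2$, so $0\le x_*\le1$. It remains to realise every $x\in[0,1]$.

For $-\lambda\le\mu\le0$ consider
\begin{equation}
b=\frac{(\lambda-\mu)\sin\theta}{1+\lambda\mu-(\lambda+\mu)\cos\theta},\qquad
U=\frac{(1-\lambda/z)(1-\mu z)}{(1-\lambda z)(1-\mu/z)},
\label{eq:family}
\end{equation}
on $0\le\theta=\Omega\tau\le2\pi N_\phi$, with $b=0$ elsewhere and $N_\phi$ any positive integer. By partial fractions, the coefficients of $z^{\pm n}$ in $U$ for $n\ge1$ are
\[
c_n=\frac{(\lambda-\mu)(1-\lambda^2)\lambda^{n-1}}{1-\lambda\mu},\qquad
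c_{-n}=-\frac{(\lambda-\mu)(1-\mu^2)\mu^{n-1}}{1-\lambda\mu}.
\]
Given $s$ and $\eta$, choose $\Omega=\nu/3$. Then $\widehat U(\pm\nu)=2\pi N_\phi c_{\pm3}/\Omega$ exactly, with $c_3\ne0$, and Eq.~(\ref{eq:key}) gives
\[
\frac{1-x}{1+x}=-\frac{c_{-3}}{c_3}=\frac{\mu^2(1-\mu^2)}{\lambda^2(1-\lambda^2)} .
\]
The peak of Eq.~(\ref{eq:family}) is $\xi=\sinh(\mathrm{artanh}\,\lambda-\mathrm{artanh}\,\mu)$. Each curve of constant $\xi$ joins $\mu=0$, where $x=1$, to $\mu=-\lambda$, where $x=0$. By continuity it passes through $x=x_*$. For any $s$, $\zeta$, $\eta$ and $\xi$ there is therefore a pulse with $L=h(s,\zeta)$ on the axis.

\section{Example scenario}\label{sec:example}

Table~\ref{tab} evaluates the closed formulas above. At $s=0.7$, the unpolarised limit of $77.5\%$ shows that the design of~\cite{quin} is essentially optimal for its electrons. At the same $s$, the pulse of Eq.~(\ref{eq:pulse}) gives $94.9\%$ with $80\%$-polarised electrons. For $\zeta=0.8$ this one pulse is within $0.1$ percentage points of the optimum over all plane waves at each listed energy.

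\begin{table}[h]
\caption{Linear polarisation purity $\pur$ in per cent.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
&$\zeta$&$s=0.2$&$s=0.5$&$s=0.7$&$s=0.9$\\ \hline
Limit for any plane wave, Eq.~(\ref{eq:unpol})&0&98.78&90.00&77.52&59.90\\
On-axis monochromatic limit, Eq.~(\ref{eq:mono})&0.8&99.55&95.60&86.98&65.95\\
Shaped pulse on axis, Eq.~(\ref{eq:main})&0.8&99.59&97.37&94.89&91.75\\
Limit for any plane wave, Eq.~(\ref{eq:limit})&0.8&99.62&97.45&94.94&91.76\\
Shaped pulse on axis, Eq.~(\ref{eq:main})&1&100&100&100&100
\end{tabular}
\end{ruledtabular}
\end{table}

Now take the parameters of~\cite{kingtang}, namely $8\,$GeV electrons, $\eta=0.095$ and $\xi=1$, with the wave of Eq.~(\ref{eq:periodic}) and $\zeta=1$. The harmonics $n=2$, $3$ and $7$ lie at $1.8$, $2.4$ and $4.0\,$GeV. Their on-axis yields, Eq.~(\ref{eq:yield}), are $0.024$, $0.016$ and $0.0017$ in units of $\alpha N_\phi$. All three are completely polarised, whereas unpolarised electrons cannot exceed $98.5\%$, $97.0\%$ and $90.0\%$ at these energies.

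For the third harmonic, $K_3=9-12\ln2\approx0.68$. To leading order in $r_0$, an aperture $r_0=0.1$ (half-angle $6.4\,\mu$rad) has a purity of $99.8\%$ and collects $4\times10^{-6}$ photons per electron per cycle. The cruder but non-asymptotic bound of Appendix~\ref{app:aperture} guarantees more than $99.9\%$ everywhere within $r_0=0.02$.

\section{Conclusion}\label{sec:end}

We have found the maximum linear polarisation of a photon from single NLC in a plane wave, for every photon energy and degree of electron polarisation. For unpolarised electrons, no pulse shape or cut improves on the linear Compton edge. For fully polarised electrons, the pulses of Eq.~(\ref{eq:pulse}) raise the on-axis purity to exactly $100\%$ over the whole spectrum above a threshold, at any intensity.

These results apply to one emission by an electron of definite momentum. Unlike the source studies~\cite{tangkinghu,quin,li}, we have not modelled a bunch, and a narrow aperture is useful only if the electron divergence is comparably small. Focusing and radiative corrections are not included. Multiple emission can polarise the electrons, in which case Eq.~(\ref{eq:limit}) must be used with their polarisation at the time of emission. Finally, the waveform requires a growing number of phase-locked colours as $\xi$ rises, so the two-colour regime is the natural place for a first test.

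\appendix

\section{Lightfront vertex}\label{app:vertex}

We use the two-component method of~\cite{bks}. Let $\bm\Lambda=(-\sigma_2,\sigma_1)$, so that $\Lambda_j\Lambda_l=\delta_{jl}+i\varepsilon_{jl}\sigma_3$ with $\varepsilon_{jl}$ antisymmetric and $\varepsilon_{12}=1$. With $P^+=P^0+P^3$, we take the Dirac matrices and the on-shell spinors to be
\[
\gamma^0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\gamma^0\gamma^j=\begin{pmatrix}0&-i\Lambda_j\\i\Lambda_j&0\end{pmatrix},\quad
\gamma^0\gamma^3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
u_P=\sqrt{P^+}\begin{pmatrix}\chi\\(m+i\bm\Lambda\cdot\bm P^\perp)\chi/P^+\end{pmatrix}.
\]
For $\bm P^\perp=0$, the rest-frame spin acts on $\chi$ as $\bm\sigma/2$.

The Volkov factor $1+\slashed\varkappa\slashed a/(2\varkappa\cdot p)$, with $\bm a^\perp=m\bm b$, maps $u_p$ to a free spinor of the on-shell kinetic momentum $P(\phi)$. It leaves the upper components unchanged, since their projector is proportional to $\gamma^0\slashed\varkappa$ and $\slashed\varkappa^2=0$. The result is thus $u_P$ with the same $\chi$. The outgoing electron has $P'^+=tP^+$ and $\bm P'^\perp=\bm P^\perp-\bm k^\perp$. The current $J^\mu=\bar u_{P'}\gamma^\mu u_P$ has components
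\[
J^+=2\sqrt t\,P^+\chi'^\dagger\chi,\qquad
J^j=\frac1{\sqrt t}\,\chi'^\dagger\big[t\Lambda_j\,\bm\Lambda\cdot\bm P^\perp+\bm\Lambda\cdot\bm P'^\perp\Lambda_j+ims\Lambda_j\big]\chi .
\]
Put $\bm v=\bm r+\bm b$, so that $\bm P^\perp=\bm k^\perp/s-m\bm v$ and $\bm P'^\perp=t\bm k^\perp/s-m\bm v$. Then
\[
\epsilon_j\cdot J=\frac{k^j}{k^+}J^+-J^j=\frac m{\sqrt t}\,\chi'^\dagger\big[(1+t)v_j-is\,\varepsilon_{jl}v_l\sigma_3-is\Lambda_j\big]\chi .
\]
The standard probability density~\cite{kingtang} is $\alpha(2\pi\eta)^{-2}(s/t)\,|\int\ud\phi\,e^{i\Phi}\epsilon_j\cdot J/2m|^2$, with $\Phi'=k\cdot P/(t\varkappa\cdot p)=\nu(1+\bm v^2)$. Summing over $\chi'$ gives Eqs.~(\ref{eq:prob}) and (\ref{eq:M}).

\section{Finite aperture}\label{app:aperture}

Consider the wave of Eq.~(\ref{eq:periodic}), with $\zeta=1$ and $n\ge2$. Let $\langle\cdot\rangle$ be the mean over $\theta$, let $r=|\bm r|$, and put $w=1/(1+b^2)=(1+\mathrm{Re}\,U)/2$. Then $\ud\Phi=\nu(1+r_1\mathrm{Im}\,U+r^2w)\,\ud\tau$, with $\langle\mathrm{Im}\,U\rangle=0$ and $\langle w\rangle=\Omega$. In harmonic $n$ we therefore have, up to a constant,
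\[
\Phi=n\theta+\psi,\qquad \psi=\frac{n\,(r_1A+r^2B)}{1+\Omega r^2},
\]
where $A$ and $B$ are the zero-mean primitives in $\theta$ of $\mathrm{Im}\,U$ and $w-\Omega$. Up to a common factor,
\begin{equation}
I=\langle wz^ne^{i\psi}\rangle,\qquad F_2=r_2I,\qquad
F_1-iI=r_1I-\tfrac i2\big\langle(1+U)z^ne^{i\psi}\big\rangle .
\label{eq:off}
\end{equation}
These are analytic in $\bm r$. On the axis $I=I_0=c_n/4$.

The coefficient of $z^{\pm l}$ in $A$ is $A_l=-c_l/(2l)-\lambda\delta_{l1}/2$. Hence
\begin{align*}
\langle(1+U)Az^n\rangle&=A_n-\lambda A_{n-1}+\sum_{l\ge0}c_lA_{n+l}\\
&=\frac{c_n}2\Big[\frac1{n(n-1)}-(1-\lambda^2)\sum_{l\ge0}\frac{\lambda^{2l}}{n+l}\Big]+\frac{\lambda^2}2\delta_{n2}
=\frac{2I_0}{n}\,(K_n-1),
\end{align*}
with $K_n$ as in Eq.~(\ref{eq:K}). It follows that $F_1-iI=K_nr_1I_0+O(r^2)$, and Eq.~(\ref{eq:N12}) gives
\[
\frac{N_2}{N_1+N_2}=\frac{(1+t_n)^2r_2^2+s_n^2K_n^2r_1^2}{4}+O(r^3).
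\]
Odd powers drop out on integrating over a disc, which yields Eq.~(\ref{eq:aperture}).

For an explicit bound, let $r\le1/5$ and let $\|\cdot\|$ be the root mean square over $\theta$. Wirtinger's inequality gives $\|A\|\le1$ and $\|B\|\le1/2$. Thus $\|\psi\|\le1.1\,nr$ and $\|\psi-nr_1A\|\le0.7\,nr^2$, so that
\[
\big\langle|e^{i\psi}-1-inr_1A|\big\rangle\le\tfrac12\|\psi\|^2+\|\psi-nr_1A\|\le n^2r^2 .
\]
Both $w$ and $A$ are even in $\theta$, so the first-order change in $I$ is imaginary. Put $\beta=n^2r^2/I_0$ and suppose $\beta<1$. Since $w\le1$ and $|1+U|\le2$, Eq.~(\ref{eq:off}) gives $|I|\ge(1-\beta)I_0$ and
\[
\frac{|F_1-iI|}{|I|}\le R=r+\frac{|K_n-1|\,r+\beta}{1-\beta}.
\]
Whenever $(1+t)R<2$, Eq.~(\ref{eq:N12}) then implies
\begin{equation}
\frac{N_2}{N_1}\le\frac{(1+t)^2r^2+s^2R^2}{[2-(1+t)R]^2}.
\end{equation}
For $\xi=1$, $\eta=0.095$, $n=3$ and $r\le0.02$, we have $\beta<0.082$, $R<0.12$, $s<0.3$ and $1+t<1.71$. Therefore $N_2/N_1<8\times10^{-4}$.

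\end{document}
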